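\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Fl}{\mathcal{B}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\rs}[1]{\langle #1\rangle}

\begin{document}

\title{Gram matrices and Kobayashi's generalized Cartan decomposition of $U(n)$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kobayashi determined the pairs of Levi subgroups $L,H$ of $U(n)$ for which
$U(n)=L\,O(n)\,H$, and showed that $O(n)$ can then be replaced by an explicit
product of tori. We give short proofs of both theorems by elementary linear
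algebra. When $U(n)/H$ is a Grassmannian, a double coset is encoded by Gram
matrices with sum $I$, and in every case on Kobayashi's list one
diagonalization and a choice of phases make them real. All other pairs are
excluded by two examples: a pair of Hermitian matrices of size three, and the
Pauli matrices. The products of tori come from tridiagonalizing one Gram
matrix.
\end{abstract}

\tableofcontents

\section{Introduction and statement of results}

\noindent\textbf{1.1.}\enspace
This article concerns the double cosets $L\backslash G/H$, where
\[
G=U(n),\quad L=U(n_1)\times\dots\times U(n_k),\quad
H=U(m_1)\times\dots\times U(m_l).
\]
Here $k,l\ge2$, and $\mathbf n=(n_1,\dots,n_k)$ and
$\mathbf m=(m_1,\dots,m_l)$ are sequences of positive integers with sum $n$.
We put $G':=O(n)$, $N:=\min_i n_i$ and $M:=\min_j m_j$.

When does every double coset contain a real matrix? Kobayashi \cite{K}
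answered this question in the course of his work on visible actions and
multiplicity-free representations, and he also found explicit real
representatives. Our purpose is to give simpler proofs of these two results,
Theorems~\ref{thm:A} and~\ref{thm:B} below.

\medbreak\noindent\textbf{1.2.}\enspace
We first recall what is known. For $k=l=2$ both subgroups are symmetric, and
the representatives form a torus. This is the CS decomposition of matrix
analysis \cite{PW}, a special case of the Cartan decomposition of Hoogenboom
and Matsuki \cite{Ho,Ma}.

Kobayashi reaches the main non-symmetric cases by his \emph{herringbone
stitch}, which applies the symmetric decomposition alternately on the two
sides of a decreasing chain of subgroups. For the converse he attaches
characteristic polynomials to loops in a quiver, passes to the Lie algebra by
a perturbation argument, and treats four families of partitions separately.

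Tanaka extended the classification to all connected compact Lie groups
\cite{T1}, and later proved visibility for compact group actions on spherical
varieties in general \cite{T2}. An approach through sphericity must still be
combined with a classification such as \cite{MWZ} or \cite{St}. None of these
results is used below.

\medbreak\noindent\textbf{1.3.}\enspace
For $\mathbb F=\R$ or $\C$, let $\Fl_{\mathbf m}(\mathbb F^n)$ be the variety
of flags in $\mathbb F^n$ whose successive quotients have dimensions
$m_1,\dots,m_l$.

\begin{main}[Kobayashi]\label{thm:A}
The following conditions are equivalent.
\begin{itemize}
\item[\upshape i)] $G=LG'H$.
\item[\upshape ii)] Every diagonal $G$-orbit in
$\Fl_{\mathbf m}(\C^n)\times\Fl_{\mathbf n}(\C^n)$ contains a point of
$\Fl_{\mathbf m}(\R^n)\times\Fl_{\mathbf n}(\R^n)$.
\item[\upshape ii)$'$] Every $L$-orbit in $\Fl_{\mathbf m}(\C^n)$ contains a
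point of $\Fl_{\mathbf m}(\R^n)$.
\item[\upshape ii)$''$] Every $H$-orbit in $\Fl_{\mathbf n}(\C^n)$ contains a
point of $\Fl_{\mathbf n}(\R^n)$.
\item[\upshape iii)] Possibly after exchanging $\mathbf n$ and $\mathbf m$, we
have $l=2$ and are in one of the cases
\[
\begin{array}{rl@{\qquad}rl}
\textup{0)}& k=2, & \textup{I)}& k=3,\ N=1,\\
\textup{II)}& k=3,\ N\ge2,\ M=2, & \textup{III)}& M=1.
\end{array}
\]
\end{itemize}
\end{main}

\medbreak\noindent\textbf{1.4.}\enspace
To describe the representatives, let $e_1,\dots,e_n$ be the standard basis and
put $f_j:=e_{n+1-j}$. Angle brackets $\rs{\cdots}$ always denote the
\emph{real} span. For distinct standard basis vectors $u,v$, let
$R(u,v)\subset O(n)$ be the group of rotations of the plane $\rs{u,v}$. If
$s+2r\le n$, then
\[
T_{s,r}:=R(e_{s+1},f_1)\,R(e_{s+2},f_2)\cdots R(e_{s+r},f_r)
\]
is an $r$-dimensional torus in $O(n)$.

\begin{main}[Kobayashi]\label{thm:B}
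Let $\mathbf m=(p,q)$, and in Case~\textup{I} order the blocks so that
$n_1=1$. Then $G=LBH$, where
\[
B=\begin{cases}
T_{0,\min(n_1,n_2,p,q)} & \textup{(Case 0)},\\
T_{1,\min(p,q,n_2,n_3)}\cdot T_{0,\min(p,q,n_2+1,n_3+1)} & \textup{(Case I)},\\
T_{n_1,2}\cdot R(e_{n_1+1},f_2)\cdot T_{0,2} & \textup{(Case II)},\\
R(d_1,d_2)\cdot R(d_1,d_3)\cdots R(d_1,d_k) & \textup{(Case III)}.
\end{cases}
\]
In the last line $d_1,\dots,d_k$ are standard basis vectors, one from each
block of $L$, with $d_1=e_1$ if $p=1$ and $d_1=f_1$ otherwise.
\end{main}

\medbreak\noindent\textbf{1.5.}\enspace
The simplification comes from working inside the subspace that represents a
point of the Grassmannian $G/H$. The projections onto the blocks of $L$
compress to positive semidefinite matrices $A_1,\dots,A_k$ of size $M$ with
sum $I$, and the problem is to make them real simultaneously. Cases~I and~II
then hold for the same reason: one $A_i$ is a scalar plus a matrix of rank at
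most one. In particular, Theorem~\ref{thm:A} no longer depends on
Theorem~\ref{thm:B} or on any Cartan decomposition.

Conversely, \emph{any} $k-1$ Hermitian matrices occur as $A_1,\dots,A_{k-1}$
after shifting and scaling. Counterexamples are therefore obtained from small
matrices having a product with non-real trace. Since traces add under direct
sums, these examples pass at once to all larger partitions, and no
perturbation is needed.

\medbreak\noindent\textbf{1.6.}\enspace
The ingredients have earlier sources, and our contribution is their
combination. Obstructing (i) by an invariant that is real on real points is
Kobayashi's idea, and our treatment of Case~III of Theorem~\ref{thm:B} is
essentially his. Traces of products serve the same purpose in quantum theory
under the name of Bargmann invariants \cite{FWNG}. The passage from the $A_i$
back to projections is Naimark's dilation. The reduction by direct summands to
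three minimal types follows Magyar, Weyman and Zelevinsky \cite{MWZ}, where
the same types, with a complete flag adjoined, obstruct finiteness of the
number of orbits. Lemma~\ref{lem:tri} consists of the textbook Lanczos and
Cholesky reductions. Lemma~\ref{lem:bi} is a variant of the bidiagonal block
form of Edelman and Sutton \cite{ES,Su}; compare also the factorization of CMV
matrices \cite{Si}. We prove everything we need from this list.

\medbreak\noindent\textbf{1.7.}\enspace
Section~\ref{sec:0} introduces the Gram matrices, and
Sections~\ref{sec:0}--\ref{sec:III} prove the four cases of
Theorem~\ref{thm:B}. Theorem~\ref{thm:A} is proved in Section~\ref{sec:A},
which can be read directly after formula \eqref{eq:sum}.
Section~\ref{sec:vis} records a consequence for visible actions.

\section{Gram matrices and the symmetric case}\label{sec:0}

Let $\C^n=V_1\oplus\dots\oplus V_k$ be the decomposition into the blocks of
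$L$, and let $P_i$ be the orthogonal projection onto $V_i$. We write
$(x,y)=x^*y$. Given vectors $x_1,\dots,x_r$, forming the columns of a matrix
$X$, we put
\[
A_i:=X^*P_iX\qquad(1\le i\le k).
\]
This is the Gram matrix of $P_ix_1,\dots,P_ix_r$.

\begin{lemma}\label{lem:gram}
Two $r$-tuples in a finite-dimensional Hermitian space with the same Gram
matrix differ by a unitary transformation. Hence two $r$-tuples in $\C^n$ with
the same $A_1,\dots,A_k$ differ by an element of $L$.
\end{lemma}

\begin{proof}
For such tuples $(x_j)$ and $(y_j)$, the rule
$\sum z_jx_j\mapsto\sum z_jy_j$ preserves norms. It is thus a well-defined
isometry between subspaces, and it extends to the whole space. For the second
assertion, apply this in each $V_i$.
\end{proof}

Suppose $\mathbf m=(p,q)$. Let $W$ be the complex span of $e_1,\dots,e_p$ if
$p\le q$, and of $f_1,\dots,f_q$ otherwise. Then $\dim W=M$, and $H$ is the
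stabilizer of $W$. By a \emph{frame} of $g\in G$ we mean an orthonormal basis
$x_1,\dots,x_M$ of $gW$. For a frame, $A_i$ is the matrix of the compression
of $P_i$ to $gW$, so a change of frame conjugates all the $A_i$ by one
arbitrary element of $U(M)$. Moreover,
\begin{equation}\label{eq:sum}
A_i\ge0,\qquad \operatorname{rank}A_i\le n_i,\qquad A_1+\dots+A_k=I.
\end{equation}

\begin{lemma}\label{lem:end}
If $g$ has a frame with $x_j\in\rs{e_j,f_j}$ for all $j$, then
$g\in T_{0,M}H$.
\end{lemma}

\begin{proof}
A rotation of $\rs{e_j,f_j}$ takes whichever of $e_j,f_j$ lies in $W$ to
$x_j$. Hence $tW=gW$ for some $t\in T_{0,M}$.
\end{proof}

\begin{theorem}
In Case~\textup{0}, $G=L\,T_{0,\min(N,M)}\,H$.
\end{theorem}

\begin{proof}
Inversion exchanges the roles of $L$ and $H$, so assume $M\le N$. Choose a
frame of $g$ that diagonalizes $A_1$. By \eqref{eq:sum} we can write
$A_1=\operatorname{diag}(\cos^2\theta_j)$ and
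$A_2=\operatorname{diag}(\sin^2\theta_j)$. By Lemma~\ref{lem:gram}, an element
of $L$ sends each $x_j$ to $\cos\theta_j\,e_j+\sin\theta_j\,f_j$. Now apply
Lemma~\ref{lem:end}.
\end{proof}

\section{Non-symmetric case 1: $k=3$, $n_1=1$}\label{sec:I}

Here one vector of the basis will be prescribed, so diagonal form gives way to
tridiagonal form.

\begin{lemma}\label{lem:tri}
\textup{1)} A Hermitian operator $A$ has a real tridiagonal matrix in some
orthonormal basis whose first member is any prescribed unit vector.

\textup{2)} A real positive semidefinite tridiagonal matrix $A$ equals $C^*C$
for some real upper bidiagonal matrix $C$.
\end{lemma}

\begin{proof}
1) Given $x_1,\dots,x_j$, choose a unit vector $x_{j+1}$ in their orthogonal
complement so that the component of $Ax_j$ in that complement lies in
$\rs{x_{j+1}}$. The resulting Hermitian matrix has a real subdiagonal and
zeros below it.

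2) For $\varepsilon>0$, write $A+\varepsilon I=C_\varepsilon^*C_\varepsilon$
with $C_\varepsilon$ real and upper triangular. Then
$C_\varepsilon=(C_\varepsilon^*)^{-1}(A+\varepsilon I)$ is a lower triangular
matrix times a tridiagonal one, so it vanishes above the superdiagonal. The
$C_\varepsilon$ stay bounded as $\varepsilon\to0$, and we take a limit point.
\end{proof}

In the next lemma $U(E)\times U(F)$ acts trivially on $(E\oplus F)^\perp$.

\begin{lemma}\label{lem:bi}
Let $E\ni e_{s+1},\dots,e_{s+r}$ and $F\ni f_1,\dots,f_r$ be mutually
orthogonal subspaces of $\C^n$. Let $y_1,\dots,y_r\in E\oplus F$ be mutually
orthogonal vectors, possibly zero, whose $E$-components have a real
tridiagonal Gram matrix. Then some $\gamma\in T_{s,r}\cdot(U(E)\times U(F))$
satisfies
\[
\gamma y_1\in\rs{f_1},\qquad
\gamma y_j\in\rs{e_{s+j-1},f_j}\quad(2\le j\le r).
\]
\end{lemma}

\begin{proof}
The Gram matrices of the $E$-components and of the $F$-components have a
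diagonal sum, so both are real tridiagonal. Put $\Pi_j:=\rs{e_{s+j},f_j}$.
Lemmas~\ref{lem:tri}\,(2) and~\ref{lem:gram}, applied in $E$ and in $F$, give
$c\in U(E)\times U(F)$ with
\[
cy_j=\alpha_{j-1}+\beta_j,\qquad \alpha_j,\beta_j\in\Pi_j,\qquad
\alpha_0=\alpha_r=0.
\]
For $j<r$ we have $(\beta_j,\alpha_j)=(y_j,y_{j+1})=0$. Hence, for every $j$,
one rotation of $\Pi_j$ takes $\alpha_j$ into $\rs{e_{s+j}}$ and $\beta_j$
into $\rs{f_j}$. Let $\gamma$ be $c$ followed by these rotations.
\end{proof}

\begin{theorem}
In Case~\textup{I} with $n_1=1$, we have $G=L\,T_{1,a}T_{0,b}\,H$, where
$a=\min(M,n_2,n_3)$ and $b=\min(M,n_2+1,n_3+1)$.
\end{theorem}

\begin{proof}
Let $g\in G$ and $\nu:=\min(n_2,n_3)$.

Suppose $M\le\nu$, so that $a=b=M$. Choose a unit vector $x_1\in gW$ such that
the projection of $e_1$ onto $gW$ lies in $\rs{x_1}$. By
Lemma~\ref{lem:tri}\,(1), extend it to a frame for which $A_2$ is real
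tridiagonal. Then $P_1x_1\in\rs{e_1}$ and $P_1x_j=0$ for $j\ge2$, so the
vectors $y_j:=x_j-P_1x_j$ are mutually orthogonal. Lemma~\ref{lem:bi} with
$(E,F,s)=(V_2,V_3,1)$ gives $\gamma\in T_{1,M}L$ such that
$\gamma x_j\in\rs{e_j,f_j}$ for all $j$. By Lemma~\ref{lem:end},
$\gamma g\in T_{0,M}H$, as required.

Suppose $M>\nu$, so that $a=\nu$ and $b=\nu+1$. Let $V$ be one of $V_2,V_3$
of dimension $\nu$, and let $E,F$ be the first and second blocks of $H$. By
Lemma~\ref{lem:tri}\,(1), the space $g^{-1}(V_1\oplus V)$ has an orthonormal
basis $y_1=g^{-1}e_1,y_2,\dots,y_b$ whose $E$-components have a real
tridiagonal Gram matrix. Apply Lemma~\ref{lem:bi} with $s=0$, and then make a
quarter turn in each plane $\rs{e_j,f_j}$, $j\le b$. This gives
$\gamma\in T_{0,b}H$ with
\[
\gamma y_1=\pm e_1,\qquad \gamma y_{j+1}\in\rs{e_{j+1},f_j}\quad(1\le j\le a).
\]
Each plane $\rs{e_{j+1},f_j}$ contains a basis vector of $V$, so some
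$t\in T_{1,a}$ moves all the $\gamma y_{j+1}$ into $V$. Then $t\gamma g^{-1}$
preserves $V_1$ and $V$, and so belongs to $L$. Thus
$g\in Lt\gamma\subset LT_{1,a}T_{0,b}H$.
\end{proof}

\section{Non-symmetric case 2: $k=3$, $M=2$}\label{sec:II}

Lemma~\ref{lem:bi} also settles this case, because every matrix of size two is
tridiagonal.

\begin{theorem}
In Case~\textup{II}, $G=L\,T_{n_1,2}\,R(e_{n_1+1},f_2)\,T_{0,2}\,H$.
\end{theorem}

\begin{proof}
Choose a frame $x_1,x_2$ of $g$ with $A_1$ diagonal, and multiply $x_2$ by a
phase to make $A_2$ real. After multiplying $g$ and its frame by an element of
$U(V_1)\subset L$, we may assume $P_1x_j\in\rs{e_j}$. Apply Lemma~\ref{lem:bi}
to the orthogonal vectors $y_j:=x_j-P_1x_j$, with $(E,F,s)=(V_2,V_3,n_1)$. We
obtain $\gamma\in T_{n_1,2}L$ such that
\[
\gamma x_1\in\rs{e_1,f_1},\qquad \gamma x_2\in\rs{e_2,e_{n_1+1},f_2}.
\]
Some $\rho\in R(e_{n_1+1},f_2)$ takes $\gamma x_2$ into $\rs{e_2,f_2}$, and it
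fixes $\gamma x_1$. By Lemma~\ref{lem:end}, $\rho\gamma g\in T_{0,2}H$.
\end{proof}

\section{Non-symmetric case 3: $M=1$}\label{sec:III}

Now $W=\C d_1$, and the decomposition amounts to spherical coordinates.

\begin{theorem}
In Case~\textup{III}, $G=L\,R(d_1,d_2)\cdots R(d_1,d_k)\,H$.
\end{theorem}

\begin{proof}
Given $g$, choose $c\in L$ with $cgd_1\in\rs{d_1,\dots,d_k}$. For
$j=2,\dots,k$ in turn, remove the $d_j$-coordinate of this vector by a
rotation $\rho_j\in R(d_1,d_j)$. Then $\rho_k\cdots\rho_2cg$ preserves $W$,
and so lies in $H$.
\end{proof}

This proves Theorem~\ref{thm:B}.

\section{Proof of Theorem~\ref{thm:A}}\label{sec:A}

Under the identification $G/H\simeq\Fl_{\mathbf m}(\C^n)$, the real flags form
the set $G'H/H$, and likewise for $L$. So (ii)$'$ restates (i), and (ii)$''$
restates its inverse $G=HG'L$. The map $(uH,vL)\mapsto Lv^{-1}uH$ identifies
diagonal $G$-orbits with double cosets, which gives
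(i)~$\Leftrightarrow$~(ii).

It remains to compare (i) and (iii). Both are symmetric in $\mathbf n$ and
$\mathbf m$. One implication follows from Theorem~\ref{thm:B}, but its direct
proof is much shorter.

\begin{proof}[Proof of \textup{(iii) $\Rightarrow$ (i)}]
We claim that every $g\in G$ has a frame for which all the $A_i$ are real. If
$M=1$, any frame will do. If $k=2$, diagonalize $A_1=I-A_2$. In Cases~I
and~II one of the three matrices, say $A_1$, has the form
\[
A_1=\lambda I+vv^*\qquad(\lambda\in\R,\ v\in\C^M),
\]
because it has rank at most one (Case~I) or size two (Case~II). Diagonalize
$A_2$, and then multiply the frame vectors by phases so that $v$ becomes real.
This leaves $A_2$ unchanged. Now $A_1$, $A_2$ and $A_3=I-A_1-A_2$ are real,
as claimed.

A real positive semidefinite matrix of rank at most $n_i$ is the Gram matrix
of real vectors in $V_i$. By Lemma~\ref{lem:gram}, some $c\in L$ therefore
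takes our frame to real vectors. Then $cgW=g'W$ for some $g'\in O(n)$, that
is, $g\in c^{-1}g'H$.
\end{proof}

For the converse, call a family of operators \emph{non-real} if some product
of its members, repetitions allowed, has non-real trace. Equivalently, the
unital $\R$-algebra that it generates contains an element of non-real trace.

A \emph{configuration} of type $(\mathbf n;\mathbf m)$ is the family of
projections belonging to two orthogonal decompositions of a Hermitian space,
with dimensions $n_i$ and $m_j$ respectively. Zero parts are allowed here.
Call a type \emph{bad} if it admits a non-real configuration. Appending zero
parts does not affect this property.

\begin{lemma}\label{lem:bad}
\textup{1)} If $(\mathbf n;\mathbf m)$ is bad, then $G\ne LG'H$.

\textup{2)} If $(\mathbf n';\mathbf m')$ is bad, and $n_i'\le n_i$ and
$m_j'\le m_j$ for all $i,j$, then $(\mathbf n;\mathbf m)$ is bad.
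\end{lemma}

\begin{proof}
1) Let $Q_j$ be the projections onto the blocks of $H$. In a suitable
orthonormal basis, any configuration of type $(\mathbf n;\mathbf m)$ has the
form $(P_i;gQ_jg^{-1})$ with $g\in G$. So there is a word $w$ for which
\begin{equation}\label{eq:phi}
\varphi(g):=\tr w(P_1,\dots,P_k,\,gQ_1g^{-1},\dots,gQ_lg^{-1})
\end{equation}
takes a non-real value. But $\varphi$ is constant on each double coset $LgH$,
and is real on $G'$.

2) Take the direct sum of a non-real configuration with a configuration of
diagonal matrices of type $(\mathbf n-\mathbf n';\mathbf m-\mathbf m')$. The
trace of each product changes by an integer.
\end{proof}

\begin{proposition}\label{prop:three}
The types $(1,1,1;1,1,1)$, $(2,2,2;3,3)$ and $(1,1,1,1;2,2)$ are bad.
\end{proposition}

\begin{proof}
Write $\mathrm i=\sqrt{-1}$, and consider the two Hermitian families
\begin{gather}
D=\begin{pmatrix}1&0&0\\0&2&0\\0&0&3\end{pmatrix},\quad
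S=\begin{pmatrix}0&1&1\\1&0&\mathrm i\\1&-\mathrm i&0\end{pmatrix};
\label{eq:pair}\\
\begin{pmatrix}0&1\\1&0\end{pmatrix},\quad
\begin{pmatrix}0&-\mathrm i\\ \mathrm i&0\end{pmatrix},\quad
\begin{pmatrix}1&0\\0&-1\end{pmatrix}.\label{eq:pauli}
\end{gather}
Both are non-real. In \eqref{eq:pair}, the matrix units $E_{jj}$ are real
polynomials in $D$, and $\tr(E_{11}SE_{22}SE_{33}S)=\mathrm i$. In
\eqref{eq:pauli}, the product of the three matrices is $\mathrm iI$.

The eigenvalues $0,\pm\sqrt3$ of $S$ are distinct. So the spectral projections
of $D$ and $S$ form a configuration of type $(1,1,1;1,1,1)$. It is non-real,
since $D$ and $S$ are real linear combinations of its members.

Next take any non-real family of $\kappa-1$ Hermitian matrices of size $r$.
Subtract from each its least eigenvalue. The results are not all zero, so we
can divide them by the largest eigenvalue of their sum. We obtain a non-real
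family $A_1,\dots,A_{\kappa-1}$. These matrices and
$A_\kappa:=I-A_1-\dots-A_{\kappa-1}$ are all positive semidefinite and
singular. Hence $A_i=X_i^*X_i$ with $X_i$ of size $(r-1)\times r$.

Stack $X_1,\dots,X_\kappa$ into a matrix $X$, and let $P_i$ project
$(\C^{r-1})^\kappa$ onto its $i$-th summand. Then $X^*P_iX=A_i$ and $X^*X=I$.
Thus $Q:=XX^*$ is an orthogonal projection of rank $r$, and
\[
\tr(P_{i_1}Q\,P_{i_2}Q\cdots P_{i_s}Q)=\tr(A_{i_1}A_{i_2}\cdots A_{i_s}).
\]
So the configuration $(P_1,\dots,P_\kappa;Q,I-Q)$ is non-real. Its type is
$(2,2,2;3,3)$ if we start from \eqref{eq:pair}, where $\kappa=r=3$. It is
$(1,1,1,1;2,2)$ if we start from \eqref{eq:pauli}, where $\kappa=4$ and $r=2$.
\end{proof}

\begin{proof}[Proof of \textup{(i) $\Rightarrow$ (iii)}]
Assume $k\ge l$, and suppose that (iii) fails. Then one of the conditions on
the left holds:
\[
\begin{array}{l@{\qquad}l}
l\ge3, & (1,1,1;1,1,1),\\
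l=2,\ k=3,\ N\ge2,\ M\ge3, & (2,2,2;3,3),\\
l=2,\ k\ge4,\ M\ge2, & (1,1,1,1;2,2).
\end{array}
\]
In each row $(\mathbf n;\mathbf m)$ is, part by part, at least the type on the
right padded with zeros. Proposition~\ref{prop:three} and Lemma~\ref{lem:bad}
give $G\ne LG'H$.
\end{proof}

This proves Theorem~\ref{thm:A}.

\section{A consequence for visible actions}\label{sec:vis}

Put $\Sigma:=\{g\in G:\overline g\in LgH\}$. Since $L$ and $H$ are stable under
complex conjugation, $LG'H\subset\Sigma$. Under (iii), then, conjugation
preserves every $L$-orbit in $\Fl_{\mathbf m}(\C^n)$ and has a fixed point on
it. This is the strong visibility established in \cite[Section~7]{K}. The
function \eqref{eq:phi} shows that otherwise conjugation preserves almost no
orbit.

\begin{corollary}
If \textup{(iii)} fails, then $\Sigma$, and hence $LG'H$, has Haar measure
zero. In particular, $LG'H$ has an interior point only when it equals $G$.
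\end{corollary}

\begin{proof}
The type is bad, so we can choose $\varphi$ in \eqref{eq:phi} with
$\operatorname{Im}\varphi\not\equiv0$. For $g\in\Sigma$ we have
$\overline{\varphi(g)}=\varphi(\overline g)=\varphi(g)$. Thus $\Sigma$ lies in
the zero set of a non-zero real analytic function on the connected manifold
$G$.
\end{proof}

\end{document}
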